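# A short wave-equation proof for the fractional Calderón problem with a potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feizmohammadi, Krupchyk and Uhlmann proved that local Cauchy data for $(-\Delta_g)^\alpha+V$ determine a closed Riemannian manifold and a complex potential. We give a short proof of their theorem in full generality. One integral formula in the time variable shows that the difference $k(t)$ of the two local wave responses has the following property: for every $t$, the function $k(t+s)+k(t-s)$ is analytic in $s$ on a fixed interval. Since $k$ vanishes near $0$, it vanishes identically.

## 1. Introduction

Let $(M,g)$ be a smooth closed connected Riemannian manifold, $V\in C^\infty(M;\mathbb C)$, and $O\subset M$ a nonempty open set. For $0<\alpha<1$ define $(-\Delta_g)^\alpha$ by the spectral theorem, and put
$$
\mathcal C^O_{M,g,V}=\Big\{\big(u,(-\Delta_g)^\alpha u\big)\big|_O:\ u\in C^\infty(M),\ (-\Delta_g)^\alpha u+Vu=0\text{ on }M\setminus\overline O\Big\}.
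$$

**Theorem** (Feizmohammadi–Krupchyk–Uhlmann [FKU2, Theorem 1.1]). *Let $0<\alpha<1$. For $j=1,2$, let $(M_j,g_j)$ be a smooth closed connected Riemannian manifold of dimension $n\ge2$, and let $V_j\in C^\infty(M_j;\mathbb C)$. Let $O\subset M_1\cap M_2$ be a common nonempty open set with $V_1|_O=V_2|_O$. Then*
$$
\mathcal C^O_{M_1,g_1,V_1}=\mathcal C^O_{M_2,g_2,V_2}
$$
*if and only if there is a smooth diffeomorphism $\Phi:M_1\to M_2$ with*
$$
\Phi|_O=\mathrm{Id},\qquad g_1=\Phi^*g_2,\qquad V_1=V_2\circ\Phi .
$$

### Previous results

Ghosh, Salo and Uhlmann [GSU] introduced the fractional Calderón problem in Euclidean space. On closed manifolds without a potential, Feizmohammadi [F] solved it under a local Gevrey assumption, and Feizmohammadi, Ghosh, Krupchyk and Uhlmann [FGKU] solved it for smooth metrics. A potential is harder to handle because it need not commute with the Laplacian. The metric and potential were recovered together in [FKU1] under additional assumptions, and in [FKU2] in general.

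To our knowledge, [FKU2] contains the only previous proof of the theorem. It first removes the kernel of the operator by a minimization and compactness argument. It proves a comparison principle for heat flows using Gaussian subordination, small-time estimates and a moment argument. A first application of this principle, a Laplace transform and a transposition give a mixed resolvent identity. A second application, to auxiliary functions, and an ordinary differential equation give the local resolvent of the Laplacian. Inverting a Laplace transform gives the local heat kernel. A cited reduction from heat data to wave data then gives the isometry.

### What is new

The contribution of this paper is a simpler proof. It obtains the wave data directly, without the heat semigroup, the resolvent of the Laplacian or Laplace transforms.

1. **The potential is eliminated by analytic continuation in time** (Proposition 3). This is the main new idea. It replaces the resolvent identities, the second comparison and the differential equation.
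2. **The comparison principle is read off from one formula**, (5) below. The same formula supplies the analyticity needed in item 1. It also proves fractional unique continuation, which [FKU2] quotes from [FKU1].
3. **The kernel is removed by an explicit finite-rank operator**, with no minimization or limiting argument.

We keep four ideas from [FKU2]: perturbing inside $O$ to obtain equal local inverses, reading $g|_O$ from a principal symbol, bilinear transposition, and recovering $V$ from one solution as in [FKU1]. Lemma 1(b) is a wave version of [FKU2, Proposition 2.3], whose moment method comes from [GU, FGKU]. Masuda [M] used the wave equation to prove unique continuation for $\alpha=1/2$. The moment argument for the kernel in (5) is classical, in the spirit of Riesz [R], and the finite-rank correction is E. Schmidt's device from Fredholm theory. All these steps are proved below. No result from the literature on fractional inverse problems is used.

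## 2. Standard facts

Functions are complex-valued. On a closed connected manifold $(M,g)$ write
$$
A=-\Delta_g,\qquad C(t)=\cos(t\sqrt A).
$$
The operators $A^\alpha$ and $C(t)$ preserve $C^\infty(M)$. Since $A$ has a real orthonormal eigenbasis, they are symmetric for the bilinear pairing $\int_M uv\,dV_g$. The addition formula for the cosine gives d'Alembert's identity
$$
2C(s)C(t)=C(t+s)+C(t-s).\tag{1}
$$

We use three textbook facts.

**(P) Finite propagation speed.** The function $C(t)q$ is the unique solution of the wave equation with initial data $(q,0)$. It is supported within distance $|t|$ of $\operatorname{supp}q$.

**(U) Elliptic unique continuation** [A]. A solution of $Au=\lambda u$ that vanishes on a nonempty open set is zero.

**(E) Elliptic theory** [Se], [Sh, §§5, 8, 11]. The operator $A^\alpha$ is pseudodifferential, with principal symbol $|\xi|_g^{2\alpha}$. If $B$ is a pseudodifferential operator of order $0$, then $L=A^\alpha+B$ is elliptic of index zero, and $\ker L$ is a finite-dimensional subspace of $C^\infty(M)$. If $\ker L=0$, then $L$ is bijective on $C^\infty(M)$, and $L^{-1}$ is a pseudodifferential operator with symbol $|\xi|_g^{-2\alpha}$ modulo terms of strictly lower order.

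We also use the boundary control theorem for the ordinary wave equation. It goes back to Belishev and Kurylev [BK]. For interior data it is [HLOS, Theorem 2]. The form below is [SS, Theorem 1.1] with no lower-order terms.

**(W) Wave data determine the manifold.** *Let $(M_j,g_j)$, $j=1,2$, be closed connected Riemannian manifolds of dimension $n\geq 2$ with a common nonempty open set $O$. Suppose that for every $H\in C_0^\infty((0,\infty)\times O)$ the solutions of*
$$
(\partial_t^2-\Delta_{g_j})v_j=H,\qquad v_j|_{t=0}=\partial_tv_j|_{t=0}=0,
$$
*agree on $(0,\infty)\times O$. Then there is a smooth diffeomorphism $\Phi:M_1\to M_2$ with $\Phi|_O=\mathrm{Id}$ and $g_1=\Phi^*g_2$.*

This theorem involves neither fractional powers nor potentials. The proof in [FKU2] also rests on it, through its heat-kernel corollary, as does the proof in [FGKU] for $V=0$.

## 3. Recovering the wave propagator

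Let $\mathcal D=C_0^\infty(O)$. We regard its elements as functions on either manifold, extending them by zero. **In this section we assume that $g_1=g_2$ on $O$.**

A *pair* is an element $u=(u_1,u_2)$ of $C^\infty(M_1)\times C^\infty(M_2)$. It is *matched* if $u_1=u_2$ on $O$. We identify $f\in\mathcal D$ with the matched pair $(f,f)$. Operators act on pairs componentwise, so that $C(t)u=(C_1(t)u_1,C_2(t)u_2)$. Define the symmetric bilinear form
$$
[u,v]=\int_{M_1}u_1v_1\,dV_{g_1}-\int_{M_2}u_2v_2\,dV_{g_2}.
$$
Both $A^\alpha$ and $C(t)$ are symmetric for this form. Since the volume densities agree on $O$,
$$
u\text{ is matched}\iff [u,q]=0\ \text{ for all }q\in\mathcal D.\tag{2}
$$

For $q\in\mathcal D$, fix $\delta_q>0$ such that the closed $\delta_q$-neighbourhood of $\operatorname{supp}q$ in $M_1$ lies in $O$. For $|s|<\delta_q$, the wave $C_1(s)q$ is supported in this compact set, by (P). It therefore also solves the wave equation on $M_2$, and equals $C_2(s)q$ by uniqueness. Thus $C(s)q\in\mathcal D$, and
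$$
[C(s)u,q]=[u,C(s)q]=0\qquad\text{if $u$ is matched and }|s|<\delta_q.\tag{3}
$$
The number $\delta_q$ does not depend on $u$.

**Lemma 1.** *Let $w$ be a matched pair.*

*(a) For every $q\in\mathcal D$, the function $s\mapsto[C(s)A^\alpha w,q]$ is real analytic on $(-\delta_q,\delta_q)$.*

*(b) If $A^\alpha w$ is also matched, then $C(t)w$ is matched for every $t\in\mathbb R$.*

*Proof.* Fix $q\in\mathcal D$, and put $\delta=\delta_q$ and $F(t)=[C(t)w,q]$. The function $F$ is bounded, continuous and even. By (3) it vanishes on $(-\delta,\delta)$.

By scaling, there is a constant $c=c(\alpha)>0$ such that $\lambda^\alpha=2c\int_0^\infty(1-\cos r\sqrt\lambda)\,r^{-1-2\alpha}dr$ for all $\lambda\ge0$. Hence
$$
A^\alpha w=2c\int_0^\infty\big(w-C(r)w\big)\frac{dr}{r^{1+2\alpha}}.\tag{4}
$$
The integral converges in $L^2$, because $\|w-C(r)w\|\le\min(2\|w\|,\,r^2\|Aw\|)$. Apply $C(s)$ to (4), pair with $q$, and use (1):
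$$
[C(s)A^\alpha w,q]=c\int_0^\infty\big(2F(s)-F(r+s)-F(r-s)\big)\frac{dr}{r^{1+2\alpha}}.
$$
Since $F=0$ on $(-\delta,\delta)$, the substitutions $t=r\pm s$ give
$$
[C(s)A^\alpha w,q]=-c\int_\delta^\infty F(t)\left(\frac1{(t-s)^{1+2\alpha}}+\frac1{(t+s)^{1+2\alpha}}\right)dt,\qquad |s|<\delta.\tag{5}
$$
As $F$ is bounded, the right side is holomorphic in the complex disc $|s|<\delta$. This proves (a).

If $A^\alpha w$ is matched, the left side of (5) vanishes, by (3). Differentiating $2m$ times at $s=0$ gives
$$
\int_\delta^\infty \frac{F(t)}{t^{1+2\alpha}}\,t^{-2m}\,dt=0,\qquad m=0,1,2,\dots
$$
The function $F(t)t^{-1-2\alpha}$ is integrable on $[\delta,\infty)$. By the Weierstrass theorem, every compactly supported continuous function on $[\delta,\infty)$ is a uniform limit of polynomials in $t^{-2}$. So $F=0$ on $[\delta,\infty)$, and hence on $\mathbb R$. Since $q$ was arbitrary, (2) gives (b). ∎

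**Corollary 2** (fractional unique continuation). *Let $(M,g)$ be closed and connected, and let $u\in C^\infty(M)$. If $u$ and $A^\alpha u$ vanish on a nonempty open set $U$, then $u=0$.*

*Proof.* Write $u=\sum_\lambda u_\lambda$, where $Au_\lambda=\lambda u_\lambda$ and $\lambda$ runs over the distinct eigenvalues. Apply Lemma 1(b) with $M_1=M_2=M$, $O=U$ and $w=(u,0)$. For every $q\in C_0^\infty(U)$ we get
$$
\sum_\lambda\cos(t\sqrt\lambda)\int_Mu_\lambda q\,dV_g=0,\qquad t\in\mathbb R.
$$
The coefficients are absolutely summable, by Cauchy–Schwarz and Parseval. Averaging against each $\cos(t\sqrt\lambda)$ over $[0,T]$ and letting $T\to\infty$ shows that they all vanish. Thus each $u_\lambda$ vanishes on $U$, and is zero by (U). ∎

The next proposition is the main step.

**Proposition 3.** *Let $B$ be a linear operator on pairs that is symmetric for $[\cdot,\cdot]$ and maps matched pairs to matched pairs. Suppose that $L=A^\alpha+B$ is bijective on pairs, and that $L^{-1}q$ is matched for every $q\in\mathcal D$. Then $C(t)f$ is matched for all $f\in\mathcal D$ and $t\in\mathbb R$.*

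*Proof.* Fix $f\in\mathcal D$ and put $w_t=L^{-1}C(t)f$. For every $q\in\mathcal D$, both $L^{-1}q$ and $A^\alpha L^{-1}q=q-BL^{-1}q$ are matched. By Lemma 1(b), so is $C(t)L^{-1}q$. The symmetry of $L^{-1}$ and $C(t)$ now gives
$$
[w_t,q]=[f,C(t)L^{-1}q]=0 .
$$
Hence $w_t$ is matched for every $t$.

Now fix $q\in\mathcal D$, and put $\delta=\delta_q$ and $k(t)=[C(t)f,q]$. By (2), we must show that $k\equiv0$. We have $C(t)f=A^\alpha w_t+Bw_t$, and $Bw_t$ is matched. So (1) and (3) give
$$
k(t+s)+k(t-s)=2[C(s)C(t)f,q]=2[C(s)A^\alpha w_t,q],\qquad|s|<\delta.\tag{6}
$$
By Lemma 1(a), for every $t$ this is an analytic function of $s\in(-\delta,\delta)$.

The function $k$ is even, and it vanishes on $(-\delta,\delta)$ by (3). Suppose that it vanishes on $(-T,T)$ for some $T\ge\delta$, and take $t=T-\delta/2$. The left side of (6) vanishes for $|s|<\delta/2$, and hence for $|s|<\delta$ by analyticity. For $0\le s<\delta$ we have $|t-s|<T$, so
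$$
k(t+s)=-k(t-s)=0.
$$
By evenness, $k$ vanishes on $(-T-\delta/2,\,T+\delta/2)$. By induction, $k\equiv0$. ∎

## 4. Proof of the theorem

Suppose that $\Phi$ exists. Then $u\mapsto u\circ\Phi$ intertwines the fractional Laplacians and the potentials, and preserves restrictions to $O$. Also, $\Phi$ maps $M_1\setminus\overline O$ onto $M_2\setminus\overline O$. So the Cauchy data sets agree.

Conversely, assume that the Cauchy data sets agree. Put $A_j=-\Delta_{g_j}$ and $P_j=A_j^\alpha+V_j$. We do not yet know that $g_1=g_2$ on $O$. Until this is proved, we use from Section 3 only Corollary 2, which concerns a single manifold.

**Step 1. Restating the hypothesis.** The following holds, as does the same statement with the indices exchanged.

> $(\ast)$ If $u_1\in C^\infty(M_1)$ and $P_1u_1=f\in\mathcal D$, then there is $u_2\in C^\infty(M_2)$ such that $P_2u_2=f$ on $M_2$ and $u_2=u_1$ on $O$.

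Indeed, equality of the data gives $u_2$ with the same Cauchy pair as $u_1$ and with $P_2u_2=0=f$ on $M_2\setminus\overline O$. Since $V_1=V_2$ on $O$, we also have $P_2u_2=f$ on $O$. The union of these two open sets is dense, so $P_2u_2=f$ on $M_2$.

**Step 2. Making the operators invertible.** By Corollary 2,
$$
P_ju=0\ \text{ and }\ u|_O=0\quad\Longrightarrow\quad u=0.\tag{7}
$$
Write $\langle u,v\rangle=\int_{M_1}uv\,dV_{g_1}$, and let $\varphi_1,\dots,\varphi_N$ be a basis of $\ker P_1$, possibly empty. By (7), the functionals $\langle\cdot,\varphi_l\rangle$ are linearly independent on $\mathcal D$. So we can choose $e_1,\dots,e_N\in\mathcal D$ such that $(\langle e_i,\varphi_l\rangle)$ is the identity matrix. On either manifold define
$$
Ku=\sum_{i=1}^N\Big(\int_Oue_i\,dV_{g_1}\Big)e_i,\qquad L_j=P_j+K.
$$
The operator $K$ is smoothing and takes values in $\mathcal D$, and $Ku$ depends only on $u|_O$. Therefore $(\ast)$ also holds, in both directions, with $L_j$ in place of $P_j$.

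Suppose that $L_1u=0$. For each $l$,
$$
0=\langle L_1u,\varphi_l\rangle=\langle u,P_1\varphi_l\rangle+\langle u,e_l\rangle=\langle u,e_l\rangle .
$$
Thus $Ku=0$, so $u\in\ker P_1$, and $u=\sum_l\langle u,e_l\rangle\varphi_l=0$.

Suppose that $L_2u=0$. By $(\ast)$, $u$ agrees on $O$ with an element of $\ker L_1=0$. Thus $u|_O=0$ and $P_2u=-Ku=0$, so $u=0$ by (7).

By (E), both $L_j$ are invertible. Now $(\ast)$ says that
$$
L_1^{-1}f=L_2^{-1}f\quad\text{on }O,\qquad f\in\mathcal D.\tag{8}
$$

**Step 3. The manifold and the metric.** By (8), $\chi L_1^{-1}\chi=\chi L_2^{-1}\chi$ for every $\chi\in\mathcal D$. Comparing the leading symbols given by (E), we get $|\xi|_{g_1}^{-2\alpha}=|\xi|_{g_2}^{-2\alpha}$ over $O$. Thus $g_1=g_2$ on $O$, and Section 3 applies.

Put $Bu=(V_1u_1+Ku_1,\ V_2u_2+Ku_2)$. This operator preserves matched pairs, because $V_1=V_2$ on $O$. It is symmetric for the bilinear form $[\cdot,\cdot]$, because $dV_{g_1}=dV_{g_2}$ on $O$. By (8) and Proposition 3,
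$$
C_1(t)f=C_2(t)f\quad\text{on }O,\qquad f\in\mathcal D,\ t\in\mathbb R.
$$
By Duhamel's formula, the solutions in (W) are
$$
v_j(t)=\int_0^t\!\int_0^{t-\tau}C_j(r)H(\tau,\cdot)\,dr\,d\tau ,
$$
so they agree on $(0,\infty)\times O$. Hence (W) gives a diffeomorphism $\Phi$ with $\Phi|_O=\mathrm{Id}$ and $g_1=\Phi^*g_2$.

**Step 4. The potential.** Identify the two manifolds by $\Phi$, so that $A_1=A_2=A$. This leaves $\mathcal D$, $K$ and (8) unchanged. Choose $f\in\mathcal D\setminus\{0\}$ and put $u_j=L_j^{-1}f$. By (8), $u_1=u_2$ on $O$. The functions
$$
A^\alpha u_j=f-Ku_j-V_ju_j\tag{9}
$$
then also agree on $O$. Corollary 2 gives $u_1=u_2=:u$, and $u\neq0$ because $f\ne0$. Subtracting the two equations (9) gives $(V_1-V_2)u=0$.

Thus $u=0$ on the open set $U=\{V_1\ne V_2\}$. This set is disjoint from $O$, so (9) shows that $A^\alpha u=0$ on $U$ as well. Since $u\ne0$, Corollary 2 forces $U$ to be empty. Undoing the identification, we obtain $V_1=V_2\circ\Phi$. ∎

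## References

[A] N. Aronszajn, *A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order*, J. Math. Pures Appl. 36 (1957), 235–249.

[BK] M. Belishev and Y. Kurylev, *To the reconstruction of a Riemannian manifold via its spectral data (BC-method)*, Comm. Partial Differential Equations 17 (1992), 767–804.

[F] A. Feizmohammadi, *Fractional Calderón problem on a closed Riemannian manifold*, Trans. Amer. Math. Soc. 377 (2024).

[FGKU] A. Feizmohammadi, T. Ghosh, K. Krupchyk and G. Uhlmann, *Fractional anisotropic Calderón problem on closed Riemannian manifolds*, arXiv:2112.03480.

[FKU1] A. Feizmohammadi, K. Krupchyk and G. Uhlmann, *Calderón problem for fractional Schrödinger operators on closed Riemannian manifolds*, arXiv:2407.16866.

[FKU2] A. Feizmohammadi, K. Krupchyk and G. Uhlmann, *Fractional Calderón problem with a potential*, arXiv:2610.06766.

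[GSU] T. Ghosh, M. Salo and G. Uhlmann, *The Calderón problem for the fractional Schrödinger equation*, Anal. PDE 13 (2020), 455–475.

[GU] T. Ghosh and G. Uhlmann, *The Calderón problem for nonlocal operators*, arXiv:2110.09265.

[HLOS] T. Helin, M. Lassas, L. Oksanen and T. Saksala, *Correlation based passive imaging with a white noise source*, J. Math. Pures Appl. 116 (2018), 132–160.

[M] K. Masuda, *Anti-locality of the one-half power of elliptic differential operators*, Publ. Res. Inst. Math. Sci. 8 (1972), 207–210.

[R] M. Riesz, *Intégrales de Riemann–Liouville et potentiels*, Acta Sci. Math. (Szeged) 9 (1938), 1–42.

[Se] R. Seeley, *Complex powers of an elliptic operator*, Proc. Sympos. Pure Math. 10 (1967), 288–307.

[Sh] M. Shubin, *Pseudodifferential Operators and Spectral Theory*, 2nd ed., Springer, 2001.

[SS] T. Saksala and A. Shedlock, *An inverse problem for symmetric hyperbolic partial differential operators on complete Riemannian manifolds*, arXiv:2503.14676.
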